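\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
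\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title[Extremal numbers with unbounded partial quotients]
{Extremal numbers\\ with unbounded partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real number $\xi$, not algebraic of degree at most $2$, is called
extremal if the pair $(\xi,\xi^2)$ has uniform rational approximations
of the best quality allowed by a theorem of Davenport and Schmidt.
Roy, who discovered these numbers, asked whether all of them have
bounded partial quotients.  We answer this question in the negative.
We construct an extremal number $\xi$ whose continued fraction
expansion contains every finite sequence of positive integers, and for
which $|\xi-p/q|<q^{-2}(\log q)^{-\tau}$ has infinitely many solutions
for some $\tau>0$.  Thus Roy's irrationality measure for extremal
numbers is best possible apart from the exponent of the logarithm.
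The proof rests on a stable, non-integral periodic orbit of the
Fibonacci trace map over the $2$-adic numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Put $\gamma=(1+\sqrt{5})/2$ and let $\xi$ be a real number for which
$1,\xi,\xi^2$ are linearly independent over $\bQ$.  In 1969,
H.~Davenport and W.~M.~Schmidt proved that, if $c=c(\xi)>0$ is small
enough, then the system
\begin{equation}
\label{intro:eq:DS}
 |x_0|\le X, \quad
 |x_0\xi-x_1|\le cX^{-1/\gamma}, \quad
 |x_0\xi^2-x_2|\le cX^{-1/\gamma}
\end{equation}
has only the trivial solution in $\bZ^3$ for an unbounded set of values
of $X$ \cite[Thm.~1a]{DS}.  Dirichlet's box principle suggests that
$1/\gamma$ could be replaced by any exponent greater than $1/2$, but
D.~Roy showed that this is not so \cite{Rnote,RcubicI}.  He found
numbers $\xi$ as above for which, with a larger constant $c$, the system
\eqref{intro:eq:DS} has a non-zero integer solution for every $X\ge 1$,
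and he called them \emph{extremal}.  They are transcendental and form a
countable set.  Some of them served to determine the optimal exponent of
approximation to real numbers by cubic algebraic integers
\cite{RcubicII}.

The first examples were the continued fractions $[0,a,b,a,a,b,\dots]$
whose partial quotients spell the Fibonacci word on two distinct positive
integers $a$ and $b$.  Like quadratic irrationals, they have bounded
partial quotients or, equivalently, they are \emph{badly approximable}.
In \cite[\S1]{RcubicI}, and again in \cite[\S1]{Rcfrac}, Roy raised the
question of whether every extremal number is badly approximable.  His
general result in this direction misses that property by a logarithmic
factor: for each extremal $\xi$, there are constants $c,\theta>0$ such
that
\begin{equation}
\label{intro:eq:Roy}
 \Big|\xi-\frac{p}{q}\Big| \ge \frac{c}{q^2(1+\log q)^{\theta}}
\end{equation}
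for all integers $p$ and $q$ with $q\ge 1$ \cite[Thm.~1.3]{RcubicI}.

The answer is known to be positive for several classes of numbers.  By
\cite[Thm.~2.1]{Rcfrac}, each extremal number is attached to a sequence
of primitive integer $2\times 2$ matrices $(W_k)_{k\ge 1}$ of bounded
determinant, in which $W_{k+2}$ is proportional to $W_{k+1}W_k$.  If
these matrices lie in $\GL_2(\bZ)$, the partial quotients are ultimately
obtained by substituting two finite words in the Fibonacci word
\cite[Thm.~2.2]{Rcfrac}.  This covers the extremal numbers with Lagrange
constant $1/3$ studied in \cite{Rmarkoff}.  A more general sufficient
condition for bounded partial quotients, with further examples, is given
in \cite[Thms.~2.3 and 2.4]{Rcfrac}.  Our main result is that the answer
is nevertheless negative.

\begin{theorem}
\label{intro:thm}
There exist an extremal number $\xi$ and a constant $\tau>0$ with the
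following properties.
\begin{itemize}
\item[(i)] Infinitely many rational numbers $p/q$ with $q\ge 2$ satisfy
\[
 \Big|\xi-\frac{p}{q}\Big| < \frac{1}{q^2(\log q)^{\tau}}.
\]
\item[(ii)] Every finite sequence of positive integers occurs as a block
of consecutive partial quotients of $\xi$.
\end{itemize}
\end{theorem}

By (ii), the continued fraction expansion of an extremal number need not
resemble the Fibonacci word at all.  Comparing (i) with
\eqref{intro:eq:Roy}, we obtain:

\begin{corollary}
\label{intro:cor}
Some extremal numbers are not badly approximable.  The measure
\eqref{intro:eq:Roy} is no longer valid for all extremal numbers if
$(1+\log q)^\theta$ is replaced by a function of the form
$(\log q)^{o(1)}$.
\end{corollary}

To prove the theorem, we need a Fibonacci sequence of rational matrices
whose terms have bounded denominators and bounded determinants, although
the denominators of their products are unbounded.  The traces of such
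matrices form an orbit of the Fibonacci trace map of \cite{KKT}.  So we
look for a rational orbit which, at some prime, is bounded but not
integral.  It is not enough to produce such an orbit $p$-adically, because
an unstable one need not be close to any bounded rational orbit.  The main
point of the paper is that, at the prime $2$, there is a whole open set of
them.  We construct a curve of orbits of period $15$ and we show that the
invariant of the trace map has a critical point on that curve.  This
forces the corresponding orbit to be stable.  The mechanism is analogous
to the birth of elliptic islands from tangencies in the real dynamics of
the trace map (see \cite{Ye}), but we need no result from that theory.

Section \ref{sec:prelim} collects the algebraic identities that we use.
The periodic orbit is constructed in Section \ref{sec:curve}, and Section
\ref{sec:stab} lifts it to a stable periodic sequence of matrices.  In
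Section \ref{sec:xi}, we choose a rational sequence nearby and we attach a
real number $\xi$ to it, following the method of Roy.  Section
\ref{sec:pq} shows that the matrices given by the prefixes of the
Fibonacci word are dense in $\SL_2(\bQ_2)$, and derives Theorem
\ref{intro:thm} from this.

\section{Preliminaries}
\label{sec:prelim}

We work with Fibonacci sequences of matrices in which two determinants
out of three belong to the square class of $3$.  The following
normalization keeps these determinants periodic.

\begin{notation}
For $k\in\bZ$, put $\lambda_k=3$ if $3$ divides $k$, and $\lambda_k=1$
otherwise, so that $\lambda_k\lambda_{k+1}\lambda_{k+2}=3$.  Given a
sequence $(t_k)_{k\ge 0}$ in a commutative $\bQ$-algebra, we write
\[
 \begin{aligned}
 E_k &= t_k+t_{k+3}-\lambda_k t_{k+1}t_{k+2},\\
 I_k &= \frac{3t_k^2}{\lambda_k}+\frac{3t_{k+1}^2}{\lambda_{k+1}}
        +\frac{3t_{k+2}^2}{\lambda_{k+2}}-3t_kt_{k+1}t_{k+2}.
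 \end{aligned}
\]
For a field $K$ of characteristic zero, $\cW(K)$ stands for the set of
pairs $\uw=(w_0,w_1)$ in $\GL_2(K)^2$ with $\det(w_0)=1$ and
$\det(w_1)=1/3$.  We extend each such pair to a sequence by
\begin{equation}
\label{prelim:eq:rec}
 w_{k+2}=\lambda_{k+2}\,w_{k+1}w_k \quad (k\ge 0),
\end{equation}
and we put $C_k=w_k^{-1}w_{k+1}^{-1}w_kw_{k+1}$.  Scalars are identified
with scalar matrices.
\end{notation}

Since $\lambda_{k+3}=\lambda_k$, we have
\begin{equation}
\label{prelim:eq:inv}
 I_{k+1}-I_k=\frac{3}{\lambda_k}(t_{k+3}-t_k)E_k.
\end{equation}
Therefore, if $E_k=0$ for all $k\ge 0$, then every $I_k$ is equal to
\[
 I(t_0,t_1,t_2):=t_0^2+3t_1^2+3t_2^2-3t_0t_1t_2.
\]
In that case each $t_k$ is a polynomial in $t_0,t_1,t_2$, and we define a
polynomial map $\Phi$ of affine $3$-space by
\[
 \Phi(t_0,t_1,t_2)=(t_{15},t_{16},t_{17}).
\]
It satisfies $I\circ\Phi=I$.  Its Jacobian determinant is $-1$, because it
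is composed of fifteen maps of the form
$(x,y,z)\mapsto(y,z,\lambda_kyz-x)$.  The next lemma relates this map to
the sequences \eqref{prelim:eq:rec}.  Up to the normalization, it is
classical.

\begin{lemma}
\label{prelim:lemma}
Let $\uw\in\cW(K)$ and put $t_k=\tr(w_k)$.  For each $k\ge 0$, we have
\begin{itemize}
\item[(i)] $\det(w_k)=\lambda_k/3$ and $E_k=0$,
\smallskip
\item[(ii)] $C_{k+1}=C_k^{-1}$ and $\tr(C_k)=I(t_0,t_1,t_2)-2$,
\smallskip
\item[(iii)] $\lambda_{k+2}(w_{k+1}w_k-w_kw_{k+1})=w_{k+2}(1-C_k)$.
\end{itemize}
If $I(t_0,t_1,t_2)\neq 4$, then the triple $(t_0,t_1,t_2)$ determines
$\uw$ up to simultaneous conjugation over an algebraic closure of $K$.
\end{lemma}

\begin{proof}
The formula for $\det(w_k)$ follows by induction.  Since
$w_{k+3}=\lambda_k\lambda_{k+2}w_{k+1}w_kw_{k+1}$ and
$w_{k+1}^2=t_{k+1}w_{k+1}-\lambda_{k+1}/3$, we get
\[
 t_{k+3}=\lambda_k\lambda_{k+2}\tr(w_{k+1}^2w_k)
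        =\lambda_kt_{k+1}t_{k+2}-t_k,
\]
which completes (i).  The first equality in (ii), as well as (iii), is
obtained by substituting \eqref{prelim:eq:rec}.  Finally, the matrices
$w_0$ and $\sqrt{3}\,w_1$ have determinant $1$, their traces are $t_0$ and
$\sqrt{3}\,t_1$, and their product has trace $\sqrt{3}\,t_2$.  For this
pair, the second equality in (ii) is Fricke's identity, and the last
assertion is the theorem of Vogt and Fricke that a pair in $\SL_2$ whose
commutator has trace $\neq 2$ is determined up to conjugation by these
three traces (see \cite[\S2]{Go}).
\end{proof}

\section{A curve of periodic points}
\label{sec:curve}

Let $|\ |_2$ denote the absolute value of $\bQ_2$ with $|2|_2=1/2$.  In
this section, we find a non-integral fixed point of $\Phi$ in $\bQ_2^3$
at which all eigenvalues of the differential are $\pm 1$.  We first
construct a one-parameter family of fixed points, working over the
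complete local ring $A=\bZ_2[[s]]$ with maximal ideal
$\mathfrak{m}=(2,s)$.  Throughout the section, indices are read modulo
$15$, and we substitute
\begin{equation}
\label{curve:eq:subst}
 t_k=a_ky_k \quad\text{with}\quad y_k=1+2z_k,
\end{equation}
where the numbers $a_k$ are given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccccccc}
 k&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
 a_k&\frac12&1&-\frac12&2&-2&\frac12&-1&-\frac12&-2&4&\frac12&-4&-2&
 -\frac12&1
\end{array}
\]

\begin{lemma}
\label{curve:lemma:hensel}
There exist $z_0,\dots,z_{14}\in\mathfrak{m}$ with $z_0=s$ such that the
$15$-periodic sequence \eqref{curve:eq:subst} satisfies $E_k=0$ for all
$k$.  Moreover, they satisfy $z_3\equiv z_{12}\equiv s \pmod{2A}$.
\end{lemma}

\begin{proof}
View $z_0,\dots,z_{14}$ first as indeterminates.  Each of the fourteen
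expressions below is a polynomial in $\bZ[z_0,\dots,z_{14}]$, whose
reduction modulo $2$ is given on the right.  To see this, it suffices to
use $y_iy_j=1+2(z_i+z_j)+4z_iz_j$.
\begin{alignat*}{2}
 \tfrac12(E_0+3t_1E_{14})
  &=\tfrac14y_0(1-3y_1^2)+\tfrac32y_1y_{14}+y_3
  &&\equiv z_0+z_1^2+\underline{z_{14}},\\
 \tfrac12(E_{12}+3t_{14}E_{13})
  &=\tfrac14y_0(1-3y_{14}^2)+\tfrac32y_1y_{14}-y_{12}\
  &&\equiv z_0+z_{14}^2+\underline{z_1},\\
 E_{14}
  &=y_{14}-\tfrac12(y_2+y_0y_1)
  &&\equiv z_0+z_1+\underline{z_2},\\
 E_{13}
  &=y_1-\tfrac12(y_{13}+y_0y_{14})
  &&\equiv z_0+z_{14}+\underline{z_{13}},\\
 \tfrac12E_1
  &=\tfrac12(y_1+y_2y_3)-y_4
  &&\equiv z_1+z_2+\underline{z_3},\\
 \tfrac12E_{11}
  &=\tfrac12(y_{14}-y_{12}y_{13})-2y_{11}
  &&\equiv z_{13}+z_{14}+\underline{z_{12}},\\
 E_2
  &=\tfrac12(y_5-y_2)+4y_3y_4
  &&\equiv z_2+\underline{z_5},\\
 \tfrac12(E_5+t_6E_4)
  &=\tfrac14y_5(1-y_6^2)+y_4y_6-y_8
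  &&\equiv z_6^2+\underline{z_6},\\
 \tfrac12E_3
  &=\tfrac12(3y_4y_5-y_6)+y_3
  &&\equiv z_5+z_6+\underline{z_4},\\
 E_4
  &=\tfrac12(y_5y_6-y_7)-2y_4
  &&\equiv z_5+z_6+\underline{z_7},\\
 \tfrac12E_6
  &=2y_9-\tfrac12(y_6+3y_7y_8)
  &&\equiv z_6+z_7+\underline{z_8},\\
 E_7
  &=\tfrac12(y_{10}-y_7)+8y_8y_9
  &&\equiv z_7+\underline{z_{10}},\\
 \tfrac14E_8
  &=-\tfrac12(y_8+y_9y_{10})-y_{11}
  &&\equiv z_8+z_{10}+\underline{z_9},\\
 \tfrac14E_9
  &=\tfrac12(3y_{10}y_{11}-y_{12})+y_9
  &&\equiv z_{10}+z_{12}+\underline{z_{11}}.
\end{alignat*}
Now put $z_0=s$.  Modulo $\mathfrak{m}$, these polynomials vanish at
$z_1=\dots=z_{14}=0$.  If the unknowns are listed in the order in which
they are underlined, then their Jacobian matrix at that point is, modulo
$\mathfrak{m}$, triangular with ones on the diagonal.  By Hensel's lemma,
they have a common zero $(z_1,\dots,z_{14})$ in $\mathfrak{m}^{\oplus 14}$.

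For this choice, we have $E_k=0$ whenever $k\not\equiv 10 \pmod{15}$.
Summing \eqref{prelim:eq:inv} over a period then gives
$(t_{13}-t_{10})E_{10}=0$.  As $t_{13}-t_{10}=-1-z_{10}-z_{13}$ is a unit
of $A$, we also have $E_{10}=0$.  The third and fifth lines of the list
show that $z_3\equiv s\pmod{2A}$, while the fourth and sixth show that
$z_{12}\equiv s\pmod{2A}$.
\end{proof}

The next step is to evaluate the invariant along this family.

\begin{lemma}
\label{curve:lemma:I}
The sequence provided by Lemma \ref{curve:lemma:hensel} satisfies
\[
 I(t_0,t_1,t_2)\in s^2-\frac54+4A.
\]
\end{lemma}

\begin{proof}
Since $t_3=2+4z_3$ and $t_{12}=-2-4z_{12}$, the last assertion of Lemma
\ref{curve:lemma:hensel} gives
\begin{equation}
\label{curve:eq:t3t12}
 t_3-t_{12}\in 4A \et t_3+t_{12}\in 8A.
\end{equation}
Put $\Delta=t_1-t_{14}$ and $\Pi=3t_1t_{14}$.  The equations
$E_0+3t_1E_{14}=0$ and $E_{12}+3t_{14}E_{13}=0$ read
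\[
 t_3=3t_0t_1^2-\Pi-t_0 \et t_{12}=3t_0t_{14}^2-\Pi-t_0.
\]
Their difference is $t_3-t_{12}=3t_0(t_1+t_{14})\Delta$.  Here
$3t_0(t_1+t_{14})=3y_0(1+z_1+z_{14})$ is a unit of $A$, so
\eqref{curve:eq:t3t12} yields $\Delta\in 4A$.  Since $t_0=s+1/2$, their sum
is
\[
 t_3+t_{12}=3t_0\Delta^2+(2s-1)\Pi-(2s+1).
\]
Both $t_3+t_{12}$ and $3t_0\Delta^2$ belong to $8A$.  As $2s-1$ is a unit
and $(2s-1)(-1-4s)=2s+1-8s^2$, it follows that $\Pi\in-1-4s+8A$.  We
conclude that
\begin{align*}
 I(t_0,t_1,t_2)=I_{14}
 &=t_0^2+3\Delta^2+(2-t_0)\Pi\\
 &\in\Big(s+\frac12\Big)^2-\Big(\frac32-s\Big)(1+4s)+4A
 =s^2-\frac54+4A. \qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{curve:prop}
There is a $15$-periodic sequence $(t_k^*)_{k\ge 0}$ in $\bQ_2$ which
satisfies $E_k=0$ and $|t_k^*|_2=|a_k|_2$ for all $k$, and which has the
following properties.  The point $\ut^*=(t_0^*,t_1^*,t_2^*)$ is fixed by
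$\Phi$, we have $|I(\ut^*)|_2=4$, and the eigenvalues of the differential
of $\Phi$ at $\ut^*$ are $1$, $1$ and $-1$.
\end{proposition}

\begin{proof}
The elements of $A$ define analytic functions from $2\bZ_2$ to $\bZ_2$.
So Lemma \ref{curve:lemma:hensel} provides an analytic curve
$\ut(s)=(t_0(s),t_1(s),t_2(s))$ of fixed points of $\Phi$, with
$|t_k(s)|_2=|a_k|_2$ for all $k$ and all $s\in2\bZ_2$.  By Lemma
\ref{curve:lemma:I}, we have $I(\ut(s))=s^2-5/4+4f(s)$ for some $f\in A$.
This has absolute value $4$, and its derivative is $2s+4f'(s)$.  The map
$s\mapsto-2f'(s)$ is a contraction of $2\bZ_2$, and the derivative
vanishes at its fixed point $s^*$.  We take $t_k^*=t_k(s^*)$.

Let $L$ and $\ell$ be the differentials of $\Phi$ and of $I$ at $\ut^*$,
and let $\uv=\ut'(s^*)$.  The first coordinate of $\uv$ is $1$, so
$\uv\neq 0$.  The first coefficient of $\ell$ is $2t_0^*-3t_1^*t_2^*$,
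which has absolute value $2$, so $\ell\neq0$.  The identities
$\Phi(\ut(s))=\ut(s)$ and $I\circ\Phi=I$, together with the choice of
$s^*$, give
\[
 L\uv=\uv, \quad \ell\circ L=\ell \et \ell(\uv)=0.
\]
Thus $L$ preserves the flag $\bQ_2\uv\subset\ker(\ell)\subset\bQ_2^3$, and
it acts trivially both on $\bQ_2\uv$ and on $\bQ_2^3/\ker(\ell)$.  The
remaining eigenvalue is $\det(L)=-1$.
\end{proof}

\section{Stability}
\label{sec:stab}

Bounded traces control a pair of matrices only up to conjugation, whereas
we need the matrices themselves to remain bounded.  This is where we use
the fact that the period $15$ is odd.  Consider the $2$-adic analytic
manifold $\cW(\bQ_2)$, of dimension $6$, and the polynomial maps
$\Psi\colon\cW(\bQ_2)\to\cW(\bQ_2)$ and $\pi\colon\cW(\bQ_2)\to\bQ_2^3$
given by
\[
 \Psi(\uw)=(w_{30},w_{31}) \et \pi(\uw)=(\tr(w_0),\tr(w_1),\tr(w_2)).
\]
We have $\Psi^j(\uw)=(w_{30j},w_{30j+1})$ for all $j\ge0$, and Lemma
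\ref{prelim:lemma} (i) gives $\pi\circ\Psi=\Phi^2\circ\pi$.

\begin{lemma}
\label{stab:lemma}
There exists $\uw^*\in\cW(\bQ_2)$ with $\pi(\uw^*)=\ut^*$ and
$\Psi(\uw^*)=\uw^*$, at which the differential of $\Psi$ is unipotent.
\end{lemma}

\begin{proof}
For $(t_0,t_1,t_2)$ close to $\ut^*$, we have $|t_0|_2=2$.  So
$t_0=\mu+\mu^{-1}$ for a unique $\mu\in\bQ_2$ with $|\mu|_2=2$, which
depends analytically on $t_0$.  Solve the linear equations $a+d=t_1$ and
$\mu a+\mu^{-1}d=t_2$, and put
\[
 w_0=\mat{\mu}{0}{0}{\mu^{-1}} \et w_1=\mat{a}{ad-1/3}{1}{d}.
\]
This defines an analytic section of $\pi$ near $\ut^*$.  Let
$\uw^*=(w_0^*,w_1^*)$ be its value at $\ut^*$, and let $C^*$ be the
corresponding commutator $C_0$.

Since $|I(\ut^*)|_2=4$, we have $\tr(C^*)\neq\pm2$.  As
$\Phi(\ut^*)=\ut^*$, Lemma \ref{prelim:lemma} provides an invertible matrix
$h$, over an algebraic closure of $\bQ_2$, with
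$w^*_{k+15}=hw^*_kh^{-1}$ for $k=0,1$, and hence for all $k\ge0$.  Since
$15$ is odd, part (ii) of that lemma gives $hC^*h^{-1}=(C^*)^{-1}$.  The
two eigenvalues of $C^*$ are distinct and inverse to each other, so $h$
exchanges its two eigenlines.  Therefore $h^2$ is scalar, and
$\Psi(\uw^*)=\uw^*$.

Let $T$ be the tangent space of $\cW(\bQ_2)$ at $\uw^*$, and let $T_0$ be
the subspace formed by the pairs $(Yw_0^*-w_0^*Y,\,Yw_1^*-w_1^*Y)$ with
$\tr(Y)=0$.  Since $w_0^*$ and $w_1^*$ do not commute, only scalar matrices
commute with both, and so $\dim T_0=3$.  Since $\Psi$ commutes with
simultaneous conjugation and $\pi$ is invariant under it, $d\Psi$ is the
identity on $T_0$ and $d\pi$ vanishes on $T_0$.  The existence of a local
section shows that $d\pi$ is onto.  Thus $d\pi$ identifies $T/T_0$ with
$\bQ_2^3$, and $d\Psi$ acts on this quotient as the square of the
differential of $\Phi$ at $\ut^*$.  By Proposition \ref{curve:prop}, all
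its eigenvalues are equal to $1$.
\end{proof}

The ultrametric inequality now gives stability by a standard rescaling
argument.

\begin{proposition}
\label{stab:prop}
There is a non-empty compact open subset $\cU$ of $\cW(\bQ_2)$ such that
each $\uw\in\cU$ has the following properties.
\begin{itemize}
\item[(i)] The sequence $(w_k)_{k\ge0}$ is bounded for $|\ |_2$.
\smallskip
\item[(ii)] For each neighborhood $\cV$ of $\uw$, there is an integer
$m\ge1$ such that $\Psi^{jm}(\uw)\in\cV$ for all $j\ge0$.
\smallskip
\item[(iii)] We have $\tr(w_3),\tr(w_6)\in\bZ_2$, while $|\tr(w_5)|_2=2$
and $|\tr(C_0)|_2=4$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{stab:lemma} and the Jordan normal form, there are analytic
coordinates $x$ centered at $\uw^*$ in which the linear part of $\Psi$ is
a matrix $M\in\GL_6(\bZ_2)$.  For each sufficiently large integer $n$, we
may write
\[
 2^{-n}\Psi(2^nx)=Mx+2R(x) \quad (x\in\bZ_2^6),
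\]
where the components of $R$ are power series whose coefficients lie in
$\bZ_2$ and tend to $0$.  The right hand side is an isometry of $\bZ_2^6$
for the maximum norm.  So, for each $r\ge1$, it induces a permutation of
the finite set $(\bZ/2^r\bZ)^6$.

Let $\cU$ be the set of points with coordinates in $2^n\bZ_2^6$.  Then
$\Psi(\cU)\subseteq\cU$, which gives (i) because $w_0,\dots,w_{29}$ are
continuous functions on the compact set $\cU$.  Property (ii) holds with
$m$ equal to the order of the above permutation, for $r$ large enough in
terms of $\cV$.  Finally, (iii) holds at $\uw^*$ by Proposition
\ref{curve:prop}, and thus on all of $\cU$ if $n$ is large.
\end{proof}

\section{Construction of the number}
\label{sec:xi}

We now select a rational point of $\cU$ which is also well behaved at the
other places of $\bQ$.  Let $\Gamma$ be the group of matrices in
$\SL_2(\bZ[1/2])$ whose lower left entry lies in $3\bZ[1/2]$, and put
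\[
 \omega=\mat{0}{-1/3}{1}{0}, \quad\text{so that}\quad
 \omega\mat{a}{b}{c}{d}\omega^{-1}=\mat{d}{-c/3}{-3b}{a}.
\]
The matrix $\omega$ normalizes $\Gamma$, and it satisfies
$\det(\omega)=1/3$ and $3\omega^2=-1$.

\begin{lemma}
\label{xi:lemma:choice}
There exists $\uw=(w_0,w_1)\in\cU$ with $w_0\in\Gamma$ and
$w_1\in\Gamma\omega$ such that all entries of $w_0$ and $w_1$ are $\ge 1$.
For such a pair, we have $w_k\in\Gamma$ whenever $3$ divides $k$, and there
is an integer $D\ge1$ such that $Dw_k$ has integer entries for all
$k\ge0$.
\end{lemma}

\begin{proof}
The closure of $\Gamma$ in $\SL_2(\bQ_2)$ contains all upper and lower
triangular unipotent matrices, so it is the whole group.  Hence $\cU$
contains a pair from $\Gamma\times\Gamma\omega$ whose two lower left
entries are non-zero.  Fix a large integer $r$, and let $w$ be either
member of this pair.  After multiplying $w$ on the left by
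$\smat{1}{N'}{0}{1}$ for a suitable $N'\in3\cdot2^r\bZ$, we may assume that
$w=\smat{a}{b}{c}{d}$ with $a\ge1$.  We then replace it by
\[
 \mat{1}{0}{N}{1}w\mat{1}{N}{0}{1}
 =\mat{a}{aN+b}{aN+c}{aN^2+(b+c)N+d}
\]
with $N\in3\cdot2^r\bZ$ so large that all entries are $\ge1$.  These
operations preserve $\Gamma$ and $\Gamma\omega$, and the new pair is still
in $\cU$ if $r$ is large enough.

Induction based on \eqref{prelim:eq:rec} shows that $w_k\in\Gamma$ if $3$
divides $k$ and that $w_k\in\Gamma\omega$ otherwise.  Thus $3w_k$ always
has entries in $\bZ[1/2]$, and the existence of $D$ follows from
Proposition \ref{stab:prop} (i).
\end{proof}

\begin{notation}
From now on, $\uw$ is a fixed pair as in Lemma \ref{xi:lemma:choice}, and
implied constants depend only on $\uw$.  We write $\|u\|$ for the largest
ordinary absolute value of the entries of a real matrix or vector $u$, and
we put $X_k=\|w_k\|$.  We denote by $\cS$ the semigroup of all positive
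integer multiples of non-empty products of $w_0$ and $w_1$.  A matrix
$u=\smat{a}{b}{c}{d}$ acts on $\bR\cup\{\infty\}$ by
$u\cdot x=(ax+b)/(cx+d)$.  For $u\in\cS$, we consider the intervals
\[
 J(u)=u\cdot[0,\infty]=\Big[\frac bd,\frac ac\Big]
 \et
 J^*(u)=u^{-1}\cdot[-\infty,0]=\Big[-\frac dc,-\frac ba\Big].
\]
\end{notation}

For $u,v\in\cS$, we have $J(uv)\subseteq J(u)$ and
$J^*(vu)\subseteq J^*(u)$.  In particular, $J(u)$ lies in
$J(w_0)\cup J(w_1)$ and $J^*(u)$ lies in $J^*(w_0)\cup J^*(w_1)$.  So the
ratios of the entries of $u$ are bounded, and all these entries are
$\asymp\|u\|$.  Writing $|J|$ for the length of an interval $J$, we deduce
that
\begin{equation}
\label{xi:eq:S}
 \|uv\|\asymp\|u\|\,\|v\|
 \et
 |J(u)|\asymp|J^*(u)|\asymp\frac{\det(u)}{\|u\|^2}.
\end{equation}
We also have $\|uv\|\ge\|u\|+1$, since all entries are $\ge1$.  The
following statement is the version of Roy's construction
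\cite[\S6]{RcubicI}, \cite[Thm.~2.1]{Rcfrac} that we need.  We include its
short proof.

\begin{proposition}
\label{xi:prop}
We have $X_{k+1}\asymp X_k^\gamma$.  The intervals $J(w_k)$ with $k\ge1$
decrease to a single point $\xi>0$, and the intervals $J^*(w_{2k})$
decrease to a single point $\xi'<0$.  The number $\xi$ is irrational and,
for a suitable $c>0$, the system \eqref{intro:eq:DS} has a non-zero integer
solution for each $X\ge1$.
\end{proposition}

\begin{proof}
The sequence $(X_k)_{k\ge1}$ increases to infinity, and \eqref{xi:eq:S}
gives $X_{k+2}\asymp X_{k+1}X_k$.  So the numbers
$e_k=\log X_{k+1}-\gamma\log X_k$ satisfy $e_{k+1}=-e_k/\gamma+\cO(1)$, and
therefore they are bounded.  The two sequences of intervals are nested by
\eqref{prelim:eq:rec}, and their lengths tend to $0$ by \eqref{xi:eq:S}.
Since $\xi\in J(w_k)$, we have
\begin{equation}
\label{xi:eq:small}
 0<\|(1,-\xi)w_k\|\ll X_k\,|J(w_k)|\ll X_k^{-1} \quad (k\ge1).
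\end{equation}
As $Dw_k$ has integer entries, this shows that $\xi$ is irrational.

By Lemma \ref{prelim:lemma} (iii), the matrix $D^2w_{k+2}(1-C_k)$ has
integer entries and trace zero.  Write it as
$\smat{x_1}{-x_2}{x_0}{-x_1}$.  It is non-zero because $C_k=C_0^{\pm1}$ and
$\tr(C_0)\neq2$.  Since $C_k$ takes only two values, we have
$|x_0|\le c_1X_{k+2}$ with a constant $c_1>0$, and \eqref{xi:eq:small}
yields
\[
 \max\{|x_0\xi-x_1|,\,|x_1\xi-x_2|\}
 \ll X_{k+2}^{-1}\asymp X_{k+3}^{-1/\gamma}.
\]
The same bound follows for $|x_0\xi^2-x_2|$.  So, for a constant $c$ that
does not depend on $k$, the point $(x_0,x_1,x_2)$ solves
\eqref{intro:eq:DS} whenever $c_1X_{k+2}\le X\le c_1X_{k+3}$.  The
remaining values of $X$ form a bounded set, and are covered by the point
$(1,0,0)$ after increasing $c$.
\end{proof}

\section{Partial quotients}
\label{sec:pq}

We show here that the number $\xi$ of Proposition \ref{xi:prop} has the
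properties (i) and (ii) of Theorem \ref{intro:thm}.  Either of them implies
that $\xi$ is not quadratic.  By Proposition \ref{xi:prop}, it is then
extremal, and the theorem will be proved.

As in \cite[Thm.~2.3]{Rcfrac}, rational approximations to $\xi$ come from
the prefixes of the Fibonacci word, but we need only some of them.  Let
$\cF$ be the collection of non-empty finite sets of positive multiples of
$3$.  For $F=\{k_1>k_2>\dots>k_r\}\in\cF$, put
\[
 u_F=w_{k_1}w_{k_2}\cdots w_{k_r}\in\Gamma\cap\cS.
\]
We write $u_F(\uw')$ for the same product formed from another pair
$\uw'\in\cW(\bQ_2)$.  This is a continuous function of $\uw'$.  For
$F,F'\in\cF$ and for any integer $j$ with $30j\ge\max F'$, we have
\begin{equation}
\label{pq:eq:concat}
 u_{F+30j}=u_F(\Psi^j(\uw))
 \et
 u_{(F+30j)\cup F'}=u_F(\Psi^j(\uw))\,u_{F'}.
\end{equation}

\begin{lemma}
\label{pq:lemma:prefix}
Let $F\in\cF$ and let $k=\max F$.  Then $w_{k+1}\in u_F\cS$.  In
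particular, we have $\xi\in J(u_F)$ and $\|u_F\|\le X_{k+1}$.
\end{lemma}

\begin{proof}
Recall that $w_{k+1}=w_kw_{k-1}$.  This settles the case $F=\{k\}$.
Otherwise, write $u_F=w_ku_{F'}$ with $k'=\max F'\le k-3$.  By induction on
the cardinality of $F$, we get
$w_{k-1}\in w_{k'+1}\cS\subseteq u_{F'}\cS$, and so $w_{k+1}\in u_F\cS$.
\end{proof}

Although the matrices $w_k$ are $2$-adically bounded, their products $u_F$
are as far from bounded as possible.

\begin{proposition}
\label{pq:prop:dense}
For each $k\ge0$, the matrices $u_F$ with $F\in\cF$ and $\min F>k$ are
dense in $\SL_2(\bQ_2)$.
\end{proposition}

\begin{proof}
By Proposition \ref{stab:prop} (ii), we have $\Psi^j(\uw)\to\uw$ along some
sequence of integers $j$ tending to infinity.  The first formula in
\eqref{pq:eq:concat} then shows that the closure $G$ of our set of matrices
does not depend on $k$, and the second shows that $G$ is stable under
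multiplication.

Let $i\in\{3,6\}$.  Since $w_i$ has determinant $1$ and trace in $\bZ_2$,
it is a unit of the compact ring $\bZ_2[w_i]$.  So $w_i^{-1}$ is a limit of
positive powers of $w_i$.  Therefore $G$ contains the closure $H$ of the
group generated by $w_3$ and $w_6$, and it suffices to show that
$H=\SL_2(\bQ_2)$.

Put $t_5=\tr(w_5)$.  We have $w_6=3w_4w_3w_4$, and both $w_4w_3=w_5$ and
$w_3w_4$ have trace $t_5$ and determinant $1/3$.  By the theorem of Cayley
and Hamilton, this gives
\[
 w_6w_3=3t_5w_4w_3-1 \et w_3w_6=3t_5w_3w_4-1.
\]
In view of Proposition \ref{stab:prop} (iii), we deduce that
$|\tr(w_6w_3)|_2=|3t_5^2-2|_2=4$, and that
\[
 Z:=w_6w_3-w_3w_6=3t_5w_5(1-C_3)
\]
is invertible, because $\det(1-C_3)=2-\tr(C_0)\neq0$.

A closed subgroup of a $2$-adic Lie group is a Lie subgroup
\cite[Part~II, Ch.~V, \S9]{Se}.  Let $\mathfrak{h}$ be the Lie algebra of
$H$.  For $i\in\{3,6\}$, the matrix $w_i$ has infinite order since it
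belongs to $\cS$.  So its powers accumulate, and $H$ meets the
one-dimensional group $\SL_2(\bQ_2)\cap\bQ_2[w_i]$ in a non-discrete
subgroup.  Thus $\mathfrak{h}$ contains $Y_i=w_i-\tr(w_i)/2$ for $i=3,6$,
as well as their bracket $[Y_6,Y_3]=Z$.  The matrices $Y_3$ and $Y_6$ are
linearly independent since $Z\neq0$.  Moreover $Z$ is not in their span,
since $\tr(ZY_3)=\tr(ZY_6)=0$ while $\tr(Z^2)=-2\det(Z)\neq0$.  Hence
$\dim\mathfrak{h}=3$, and $H$ is open.

Finally, as $|\tr(w_6w_3)|_2>1$, the element $w_6w_3$ of $H$ is diagonal in
a suitable basis of $\bQ_2^2$, with eigenvalues of distinct absolute
values.  In this basis, $H$ contains the upper and lower triangular
unipotent matrices which are close to $1$.  Conjugating by powers of
$w_6w_3$, we find that it contains all of them.  These generate
$\SL_2(\bQ_2)$.
\end{proof}

Since $u_F$ has entries in $\bZ[1/2]$, a column of $u_F$ which is
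$2$-adically small is an integer vector divisible by a large power of $2$.
Removing this factor produces an unusually good approximation to $\xi$.
For part (i), we gain one factor $2$ within each range of indices of a
fixed length.

\begin{proof}[Proof of Theorem \ref{intro:thm} (i)]
Let $|\ |_2$ also denote the maximum norm on $\bQ_2^2$.  By Proposition
\ref{pq:prop:dense}, for each column vector $\uv$ with $|\uv|_2=1$, there
is a set $F\in\cF$ such that $|u_F\uv|_2\le1/2$.  This inequality persists
under small changes of $\uw$ and $\uv$.  By compactness and homogeneity, we
obtain a finite subset $\cF_0$ of $\cF$ and a neighborhood $\cV$ of $\uw$
such that
\begin{equation}
\label{pq:eq:contract}
 \min_{F\in\cF_0}|u_F(\uw')\uv|_2\le\frac12\,|\uv|_2
 \quad\text{for all $\uw'\in\cV$ and all $\uv\in\bQ_2^2$.}
\end{equation}
Choose $m$ as in Proposition \ref{stab:prop} (ii) for this neighborhood.
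Replacing $m$ by a multiple, we may assume that $\max F\le30m$ for all
$F\in\cF_0$.

We claim that, for each $n\ge1$, there is a set $F_n\in\cF$ with
$\max F_n\le30mn$ such that the first column $\uv_n$ of $u_{F_n}$ satisfies
$|\uv_n|_2\le2^{-n}$.  For $n=1$, this is \eqref{pq:eq:contract} with
$\uw'=\uw$.  Given $F_n$, we apply \eqref{pq:eq:contract} with
$\uw'=\Psi^{mn}(\uw)$ and $\uv=\uv_n$.  If $F$ achieves the minimum, then
\eqref{pq:eq:concat} shows that $F_{n+1}=(F+30mn)\cup F_n$ is suitable.

The entries of $\uv_n$ are thus of the form $2^np_n$ and $2^nq_n$ with
positive integers $p_n$ and $q_n$, and $p_n/q_n$ is an end point of
$J(u_{F_n})$.  By Lemma \ref{pq:lemma:prefix} and \eqref{xi:eq:S}, we get
\[
 \Big|\xi-\frac{p_n}{q_n}\Big|
 \le|J(u_{F_n})|\ll\|u_{F_n}\|^{-2}\le4^{-n}q_n^{-2}.
\]
As $\xi$ is irrational, the fractions $p_n/q_n$ take infinitely many values
and $q_n$ tends to infinity.  Moreover, we have $q_n\le X_{30mn+1}$, and
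Proposition \ref{xi:prop} implies that $\log X_k\ll\gamma^k$.  Hence
$\log q_n\ll\gamma^{30mn}$.  With $\tau=(\log2)/(30m\log\gamma)$, this
means that $(\log q_n)^\tau\ll2^n$, and so
$|\xi-p_n/q_n|<q_n^{-2}(\log q_n)^{-\tau}$ for all large $n$.
\end{proof}

For part (ii), we use the following form of \cite[Thm.~172]{HW}.  If
$g\in\SL_2(\bZ)$ satisfies $g\cdot\xi>1$ and $-1<g\cdot\infty<0$, then
$g\cdot\xi$ is a complete quotient in the continued fraction expansion of
$\xi$.

\begin{proof}[Proof of Theorem \ref{intro:thm} (ii)]
Let $b_1,\dots,b_r$ be positive integers.  Choose a non-empty open interval
$B\subset(1,\infty)$ in which every irrational number has an expansion of
the form $[b_1,\dots,b_r,\dots]$.  The group $\SL_2(\bR)$ acts transitively
on the ordered pairs of distinct points of $\bR\cup\{\infty\}$, and
$\SL_2(\bZ[1/2])$ is dense in it.  So there exists $h\in\SL_2(\bZ[1/2])$
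with $h\cdot\xi\in B$ and $h\cdot\xi'\in(-1,0)$.  By Proposition
\ref{xi:prop}, we may fix a positive multiple $k$ of $6$ such that
\begin{equation}
\label{pq:eq:h}
 h\cdot J(w_{k-3})\subset B \et h\cdot J^*(w_k)\subset(-1,0).
\end{equation}

Proposition \ref{pq:prop:dense} provides $F\in\cF$ with $\min F>k$ such
that $u=u_Fw_k$ lies in the open set $\SL_2(\bZ_2)\,h$.  Then $g=hu^{-1}$
belongs to both $\SL_2(\bZ_2)$ and $\SL_2(\bZ[1/2])$, and hence to
$\SL_2(\bZ)$.  Lemma \ref{pq:lemma:prefix}, applied to $F\cup\{k,k-3\}$,
gives $\xi\in J(uw_{k-3})$, that is $u^{-1}\cdot\xi\in J(w_{k-3})$.  We
also have $u^{-1}\cdot\infty\in J^*(u)\subseteq J^*(w_k)$.  By
\eqref{pq:eq:h}, it follows that $g\cdot\xi\in B$ and
$g\cdot\infty\in(-1,0)$.  Therefore $\xi$ has a complete quotient in $B$,
and $b_1,\dots,b_r$ are consecutive partial quotients of $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS}
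H.~Davenport and W.~M.~Schmidt,
Approximation to real numbers by algebraic integers,
\emph{Acta Arith.} \textbf{15} (1969), 393--416.

\bibitem{Go}
W.~M.~Goldman,
Trace coordinates on Fricke spaces of some simple hyperbolic surfaces,
in: \emph{Handbook of Teichm\"uller theory, Vol.~II},
Eur.\ Math.\ Soc., Z\"urich, 2009, 611--684.

\bibitem{HW}
G.~H.~Hardy and E.~M.~Wright,
\emph{An introduction to the theory of numbers}, 5th ed.,
Oxford University Press, 1979.

\bibitem{KKT}
M.~Kohmoto, L.~P.~Kadanoff and C.~Tang,
Localization problem in one dimension: mapping and escape,
\emph{Phys.\ Rev.\ Lett.} \textbf{50} (1983), 1870--1872.

\bibitem{Rnote}
D.~Roy,
Approximation simultan\'ee d'un nombre et de son carr\'e,
\emph{C.~R.\ Math.\ Acad.\ Sci.\ Paris} \textbf{336} (2003), 1--6.

\bibitem{RcubicI}
D.~Roy,
Approximation to real numbers by cubic algebraic integers I,
\emph{Proc.\ London Math.\ Soc.} \textbf{88} (2004), 42--62.

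\bibitem{RcubicII}
D.~Roy,
Approximation to real numbers by cubic algebraic integers II,
\emph{Ann.\ of Math.} \textbf{158} (2003), 1081--1087.

\bibitem{Rcfrac}
D.~Roy,
On the continued fraction expansion of a class of numbers,
in: \emph{Diophantine approximation}, Dev.\ Math.\ \textbf{16},
Springer, Vienna, 2008, 347--361
(results are numbered as in arXiv:math/0409233).

\bibitem{Rmarkoff}
D.~Roy,
Markoff--Lagrange spectrum and extremal numbers,
\emph{Acta Math.} \textbf{206} (2011), 325--362.

\bibitem{Se}
J.-P.~Serre,
\emph{Lie algebras and Lie groups}, 2nd ed.,
Lecture Notes in Math.\ \textbf{1500}, Springer, 1992.

\bibitem{Ye}
W.~Yessen,
Newhouse phenomena in the Fibonacci trace map,
preprint, 2015, arXiv:1507.07912.

\end{thebibliography}

\end{document}
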